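\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\xB}{\mathcal{B}}
\newcommand{\xE}{\mathcal{E}}
\newcommand{\xQ}{\mathcal{Q}}
\newcommand{\xR}{\mathcal{R}}
\newcommand{\xS}{\mathcal{S}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\PCP}{\mathsf{PCP}}
\newcommand{\Var}{\mathsf{Var}}
\renewcommand{\labelitemi}{$\triangleright$}

\begin{document}

\title[Left-Linear Completion via Innermost Normal Forms]{Correctness of
Left-Linear Completion via Innermost Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Niederhauser, Hirokawa and Middeldorp proved that finite, fair and
non-failing runs of left-linear completion modulo an equational theory
yield complete systems, even if only prime critical pairs are considered
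and the encompassment condition is dropped. We give a short and
self-contained proof of this theorem. It fixes an innermost normal form
for every term and shows, by induction on the reduction order of the run,
that single steps preserve this normal form modulo the theory. No labels,
multisets, orders on conversions or abstract confluence criteria are
needed. The same argument covers Bachmair's inference system and the
prime critical pair criterion for the Church--Rosser modulo property.
\end{abstract}

\maketitle

\section{Introduction}

Knuth--Bendix completion \cite{KB70} tries to turn a set of equations into
a terminating and confluent rewrite system. Axioms like commutativity
admit no terminating orientation and are therefore kept in a separate
theory $\xB$. Huet \cite{H80} showed that for left-linear rules, ordinary
rewriting and syntactic unification still suffice, provided overlaps
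between the rules and $\xB$ are taken into account. Bachmair \cite{B91}
and Avenhaus \cite{A95} turned this approach into inference systems and
proved them correct with proof orderings. For a recent account of Huet's
criterion and its extension to conditional rules, see \cite{L26}.

The closest earlier work is due to Niederhauser, Hirokawa and Middeldorp
\cite{NHM25}. Their main result \cite[Theorem~4.12]{NHM25} states that
Avenhaus' system is correct for finite runs, with fairness restricted to
prime critical pairs \cite{KMN88} and, following \cite{ST13}, without the
encompassment condition. Their proof, the simplest we are aware of, adapts
the method of \cite{HMSW19} and has three layers. First, an abstract
criterion called peak-and-cliff decreasingness is established by induction
on multisets of labels. Second, arbitrary local peaks and cliffs are
decomposed into prime ones, starting from the classical critical pair
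lemmata. Third, steps are labeled with multisets of terms and labeled
conversions are carried through the run.

This article gives a proof of the same theorem without these layers. We
select one innermost step from every reducible term and write
$s \equiv t$ if the resulting normal forms of $s$ and $t$ are
$\xB$-equivalent. This has two effects. Since $\equiv$ is transitive by
construction, it is enough to show $s \equiv t$ for single steps, so
conversions are never measured or transformed. Moreover, a step only has
to be compared with the selected one, and every overlap with an innermost
step is already prime.

The ingredients have precedents. Lemma~\ref{lem:innermost} follows the
case analysis of the critical pair lemmata in \cite{KB70,H80}. Passing to
an innermost redex is the idea behind primality \cite{KMN88}, and it is
used in \cite{HMSW19,NHM25} to split non-prime peaks. Joining equations
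with the union of all rules of a run and then arguing by well-founded
induction goes back to Huet's proof for standard completion \cite{H81};
see also the treatment of infinite runs in \cite{HMSW19}. Comparing steps
with a fixed strategy is familiar from the normalization strategies of
\cite{GM12}, and verifying equations inductively in a structure of normal
forms resembles the model construction of \cite{BG94}. Our contribution is
the way in which these ideas are combined.

Notation is fixed in Section~\ref{sec:preliminaries}, and
Section~\ref{sec:innermost} contains the only fact about critical pairs
that we need. The main theorem is proved in Section~\ref{sec:avenhaus} and
carried over to Bachmair's system in Section~\ref{sec:bachmair}. Apart
from elementary properties of terms and most general unifiers, no result
from the literature is used.

\section{Preliminaries}
\label{sec:preliminaries}

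For terms, positions and substitutions we refer to \cite{BN98}. The
notions below agree with those of \cite{NHM25}.

\subsection{Rewrite Systems}

An equational system (ES) is a set of pairs of terms $\ell \approx r$. A
term rewrite system (TRS) is a set of pairs $\ell \to r$ in which $\ell$
is not a variable and $\Var(r) \subseteq \Var(\ell)$. It is
\emph{left-linear} if no variable occurs twice in a left-hand side. For
any set $\xS$ of pairs, $\to_\xS$ is its closure under contexts and
substitutions, $\leftarrow_\xS$ and $\leftrightarrow_\xS$ are the inverse
and the symmetric closure of $\to_\xS$, and $\downarrow_\xS$ stands for
$\to_\xS^* \cdot \leftarrow_\xS^*$. A step $s \to_\xR t$ at position $p$
is \emph{innermost} if all proper subterms of $s|_p$ are normal forms of
$\xR$. Every reducible term admits such a step: take a deepest redex.

\subsection{Rewriting Modulo}

Throughout, $\xB$ is a fixed ES whose equations have the same variables on
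both sides. We obtain $\xB^\pm$ by adding the reversed equations, so
${\to_{\xB^\pm}} = {\leftrightarrow_\xB}$, and we put
\[
{\sim} = {\leftrightarrow_\xB^*} \qquad
{\to_{\xR/\xB}} = {\sim \cdot \to_\xR \cdot \sim} \qquad
{\downarrow_\xR^\sim} = {\to_\xR^* \cdot \sim \cdot \leftarrow_\xR^*}
\]
Relations of the forms $\downarrow_\xS$ and $\downarrow_\xR^\sim$ are
symmetric and closed under contexts and substitutions. A TRS $\xR$ is
\emph{terminating modulo $\xB$} if $\to_{\xR/\xB}$ is well-founded,
\emph{Church--Rosser modulo $\xB$} if
${\leftrightarrow_{\xR \cup \xB}^*} \subseteq {\downarrow_\xR^\sim}$, and
\emph{$\xB$-complete} if it has both properties. If in addition
${\leftrightarrow_{\xR \cup \xB}^*} = {\leftrightarrow_{\xE \cup \xB}^*}$,
it is a \emph{$\xB$-complete presentation} of the ES $\xE$.

A \emph{$\xB$-compatible reduction order} is a well-founded strict order
$>$ on terms that is closed under contexts and substitutions and satisfies
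${\sim \cdot > \cdot \sim} \subseteq {>}$. For such an order,
$\xR \subseteq {>}$ implies ${\to_{\xR/\xB}} \subseteq {>}$.

\subsection{Critical Pairs}

In the next definition all elements of $\xB^\pm$ are read as rules,
including those whose left-hand side is a variable.

\begin{defi}
Let $\xR$ be a TRS and let $\ell_1 \to r_1$ and $\ell_2 \to r_2$ be
variable-disjoint variants of elements of $\xR \cup \xB^\pm$. Suppose $o$
is a non-variable position of $\ell_2$ and $\mu$ is a most general unifier
of $\ell_1$ and $\ell_2|_o$. Unless $o$ is the root and the two rules are
variants of each other, the equation
\[
\ell_2\mu[r_1\mu]_o \approx r_2\mu
\]
is a \emph{critical pair}. It is \emph{prime} if all proper subterms of
$\ell_1\mu$ are normal forms of $\xR$. The prime critical pairs with both
rules from $\xR$ form the set $\PCP(\xR)$. Those with one rule from $\xR$
and one from $\xB^\pm$, in either order, form $\PCP^\pm(\xR,\xB^\pm)$.
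\end{defi}

\section{Innermost Peaks and Cliffs}
\label{sec:innermost}

If one of two diverging steps is innermost, the classical analysis of
their positions produces only prime critical pairs.

\begin{lem}
\label{lem:innermost}
Let $\xR$ be a left-linear TRS and $s \to_\xR t$ an innermost step.
\begin{enumerate}
\item
If $s \to_\xR u$ then $t \downarrow_\xR^\sim u$ or
$t \leftrightarrow_{\PCP(\xR)} u$.
\item
If $s \leftrightarrow_\xB u$ then $t \downarrow_\xR^\sim u$ or
$t \leftrightarrow_{\PCP^\pm(\xR,\xB^\pm)} u$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rightsquigarrow$ denote $\to_\xR$ in (1) and $\leftrightarrow_\xB$
in (2). Either way,
$\to_\xR^* \cdot \rightsquigarrow^* \cdot \leftarrow_\xR^*$ is contained
in $\downarrow_\xR^\sim$. Suppose the step to $t$ uses $\ell \to r$ at
position $p$ and the step to $u$ uses $\ell' \to r'$ at position $q$.
After renaming the rules apart, there is a substitution $\sigma$ with
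\[
s|_p = \ell\sigma \qquad t = s[r\sigma]_p \qquad
s|_q = \ell'\sigma \qquad u = s[r'\sigma]_q
\]
One of the following four cases applies.
\begin{itemize}
\item
The positions $p$ and $q$ are parallel. Then
$t \rightsquigarrow t[r'\sigma]_q \leftarrow_\xR u$.
\smallskip
\item
We have $p = qoo'$ where $\ell'|_o$ is a variable $x$. Let $\tau$ agree
with $\sigma$ except that $x\tau = x\sigma[r\sigma]_{o'}$, so
$x\sigma \to_\xR x\tau$. Rewriting at the other occurrences of $x$ in
$\ell'$ and at all its occurrences in $r'$ gives
\[
t \to_\xR^* s[\ell'\tau]_q \rightsquigarrow s[r'\tau]_q
\leftarrow_\xR^* u
\]
\item
We have $q = poo'$ where $\ell|_o$ is a variable $x$. Let $\tau$ agree
with $\sigma$ except that $x\tau = x\sigma[r'\sigma]_{o'}$, so
$x\sigma \rightsquigarrow x\tau$. As $\ell$ is linear,
$u = s[\ell\tau]_p$. Hence
$t \rightsquigarrow^* s[r\tau]_p \leftarrow_\xR u$.
\smallskip
\item
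One of the two rules, say $\ell_1 \to r_1$, is applied at a non-variable
position $o$ of the left-hand side of the other, say $\ell_2 \to r_2$. If
$p = q$ and the rules are variants then $t = u$. Otherwise, since $\sigma$
unifies $\ell_1$ and $\ell_2|_o$, it is an instance of a most general
unifier $\mu$, and $t$ and $u$ are related by one step with the critical
pair $\ell_2\mu[r_1\mu]_o \approx r_2\mu$. The inner redex $\ell_1\sigma$
is a subterm of $s|_p$, so its proper subterms are normal forms. The same
then holds for the more general term $\ell_1\mu$. Thus the critical pair
is prime. \qedhere
\end{itemize}
\end{proof}

\begin{exa}
The restriction to innermost steps is needed, as a variation of an example
in \cite{HMSW19} shows. Let $\xB = \varnothing$ and let $\xR$ consist of
\[
\m{f}(\m{a}) \to \m{b} \qquad \m{f}(\m{a}) \to \m{c} \qquad
\m{a} \to \m{d}
\]
The prime critical pairs are $\m{f}(\m{d}) \approx \m{b}$ and
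$\m{f}(\m{d}) \approx \m{c}$. So the reducts $\m{b}$ and $\m{c}$ of
$\m{f}(\m{a})$ are neither joinable nor related by one step with
$\PCP(\xR)$. Each of them is, however, related in this way to the
innermost reduct $\m{f}(\m{d})$.
\end{exa}

\section{Avenhaus' Inference System}
\label{sec:avenhaus}

\subsection{Inference System}

We use the version of Avenhaus' system and the notion of fairness given in
\cite[Definitions~4.1 and~4.2]{NHM25}.

\begin{defi}
Fix a $\xB$-compatible reduction order $>$. The system $\m{A}$ operates on
pairs of an ES and a TRS by the rules below, in which $s \approx^\pm t$
stands for one of $s \approx t$ and $t \approx s$, and $\uplus$ is
disjoint union.
\[
\begin{array}{r@{\qquad}c@{\qquad}l}
\m{deduce} & \dfrac{\xE,\xR}{\xE \cup \{s \approx t\},\xR}
& \text{if $s \leftarrow_\xR \cdot \to_\xR t$} \\[3ex]
\m{deduce} & \dfrac{\xE,\xR}{\xE,\xR \cup \{t \to s\}}
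& \text{if $s \leftarrow_\xR \cdot \leftrightarrow_\xB t$} \\[3ex]
\m{orient} &
\dfrac{\xE \uplus \{s \approx^\pm t\},\xR}{\xE,\xR \cup \{s \to t\}}
& \text{if $s > t$} \\[3ex]
\m{delete} & \dfrac{\xE \uplus \{s \approx t\},\xR}{\xE,\xR}
& \text{if $s \sim t$} \\[3ex]
\m{simplify} &
\dfrac{\xE \uplus \{s \approx^\pm t\},\xR}{\xE \cup \{u \approx t\},\xR}
& \text{if $s \to_{\xR/\xB} u$} \\[3ex]
\m{collapse} &
\dfrac{\xE,\xR \uplus \{s \to t\}}{\xE \cup \{u \approx t\},\xR}
& \text{if $s \to_\xR u$} \\[3ex]
\m{compose} &
\dfrac{\xE,\xR \uplus \{s \to t\}}{\xE,\xR \cup \{s \to u\}}
& \text{if $t \to_{\xR/\xB} u$}
\end{array}
\]
\end{defi}

\begin{defi}
A \emph{run} is a finite sequence of inference steps
\[
\xE_0,\xR_0 \,\vdash\, \xE_1,\xR_1 \,\vdash\, \cdots \,\vdash\,
\xE_n,\xR_n
\]
with $\xR_0 \subseteq {>}$. It is a run \emph{for $\xE$} if $\xE_0 = \xE$
and $\xR_0 = \varnothing$. We call it \emph{non-failing} if
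$\xE_n = \varnothing$, and \emph{fair} if $\xR_n$ is left-linear and
\[
\PCP(\xR_n) \subseteq {\downarrow_{\xR_n}^\sim} \cup
\bigcup_{i=0}^n {\leftrightarrow_{\xE_i \cup \xR_i}}
\qquad
\PCP^\pm(\xR_n,\xB^\pm) \subseteq {\downarrow_{\xR_n}^\sim} \cup
\bigcup_{i=0}^n {\leftrightarrow_{\xR_i}}
\]
\end{defi}

In \cite{NHM25} all runs start with $\xR_0 = \varnothing$. Admitting
initial rules requires no extra argument and turns
Corollary~\ref{cor:pcp} into a special case of the main theorem.

\subsection{Correctness Proof}

Fix a non-failing run and define
\[
\xQ = \xR_0 \cup \dots \cup \xR_n \qquad\qquad \xS = \xQ \cup \xB^\pm
\]
Note that $\sim$ and $\to_{\xQ/\xB}$ are contained in $\to_\xS^*$ and that
${\downarrow_{\xR_n}^\sim} \subseteq {\downarrow_\xQ^\sim} \subseteq
{\downarrow_\xS}$. We need one observation about the pairs which inference
steps add, and one about the pairs they remove.

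\begin{lem}
\label{lem:added}
For all $i \leq n$ we have $\xR_i \subseteq {>}$ and
$\xE_i \cup \xR_i \subseteq
{\leftrightarrow_{\xE_0 \cup \xR_0 \cup \xB}^*}$.
\end{lem}

\begin{proof}
We use induction on $i$, the case $i = 0$ being clear. A rule added to
$\xR_i$ by \textsf{orient} lies in $>$ by the side condition. A rule added
by \textsf{deduce} or \textsf{compose} lies in $\to_{\xR_i/\xB}^+$ and
hence in $>$. Furthermore, the side conditions show that every added
equation or rule lies in $\leftrightarrow_{\xE_i \cup \xR_i \cup \xB}^*$.
\end{proof}

\begin{lem}
\label{lem:removed}
The run satisfies
\begin{enumerate}
\item
${\leftrightarrow_{\xE_i}} \subseteq {\downarrow_\xS}$ for all $i \leq n$,
\item
${\to_{\xR_i}} \subseteq {\to_{\xR_{i+1}} \cdot \downarrow_\xS}$ for all
$i < n$.
\end{enumerate}
\end{lem}

\begin{proof}
The right-hand sides are closed under contexts and substitutions and
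$\downarrow_\xS$ is symmetric, so it suffices to consider the elements of
$\xE_i$ and $\xR_i$.

For (1) we use downward induction on $i$, starting from
$\xE_n = \varnothing$. An equation $s \approx^\pm t$ in
$\xE_i \setminus \xE_{i+1}$ is oriented, deleted or simplified. In the
first two cases $s \to_\xS^* t$. In the last case $s \to_\xS^* u$ with
${u \approx t} \in \xE_{i+1}$, and $u \downarrow_\xS t$ by the induction
hypothesis. Hence $s \downarrow_\xS t$.

For (2), only a rule $s \to t$ in $\xR_i \setminus \xR_{i+1}$ needs
attention. If it is composed then
$s \to_{\xR_{i+1}} u \leftarrow_\xS^* t$. If it is collapsed then
$s \to_{\xR_{i+1}} u$ with ${u \approx t} \in \xE_{i+1}$, and
$u \downarrow_\xS t$ by (1).
\end{proof}

We can now prove the main theorem. Its last sentence is
\cite[Theorem~4.12]{NHM25}.

\begin{thm}
\label{thm:main}
The final TRS $\xR_n$ of a fair and non-failing run is $\xB$-complete and
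satisfies ${\leftrightarrow_{\xR_n \cup \xB}^*} =
{\leftrightarrow_{\xE_0 \cup \xR_0 \cup \xB}^*}$. In particular, if the
run is a run for $\xE$ then $\xR_n$ is a $\xB$-complete presentation of
$\xE$.
\end{thm}

\begin{proof}
Let $\xR = \xR_n$. By Lemma~\ref{lem:added}, $\xR$ is terminating modulo
$\xB$. Fairness and Lemma~\ref{lem:removed}(1) give
\begin{equation}
\PCP(\xR) \subseteq {\downarrow_\xS} \qquad\qquad
\PCP^\pm(\xR,\xB^\pm) \subseteq {\downarrow_\xQ^\sim}
\tag{F}
\end{equation}
Select one innermost $\xR$-step from every reducible term, and let
$\hat{s}$ be the normal form reached from $s$ by selected steps. Define
\[
s \equiv t \quad\iff\quad \hat{s} \sim \hat{t}
\]
This is an equivalence relation which contains the selected steps and is
contained in $\downarrow_\xR^\sim$. We show ${\to_\xS} \subseteq {\equiv}$
by proving the following claim for all terms $m$:
\begin{center}
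if $s \sim m$ and $s \to_\xS u$ then $s \equiv u$.
\end{center}
The proof is by well-founded induction on $m$ with respect to $>$. Since
$\xQ \subseteq {>}$ and $>$ is $\xB$-compatible, $\xS$-steps lead from
terms below $m$ to terms below $m$. The induction hypothesis therefore
yields:
\begin{equation}
\text{if $m > t$ and $t \to_\xS^* v$ then $t \equiv v$.}
\tag{IH}
\end{equation}
We first treat the $\xQ$-steps from all terms $s \sim m$, and then the
$\xB$-steps.
\begin{itemize}
\item
Let $s \to_{\xR_i} u$. We use downward induction on $i$. There is a term
$t$ with
\[
s \to_\xQ t \qquad s \equiv t \qquad t \downarrow_\xS u
\]
Indeed, for $i = n$ take the selected step $s \to_\xR t$ and apply
Lemma~\ref{lem:innermost}(1) and (F). For $i < n$,
Lemma~\ref{lem:removed}(2) provides
$s \to_{\xR_{i+1}} t \downarrow_\xS u$, and $s \equiv t$ is known from the
case $i+1$. Both $t$ and $u$ are below $m$, so (IH) relates them to their
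common reduct. Hence $s \equiv t \equiv u$.
\smallskip
\item
Let $s \leftrightarrow_\xB u$, so $u \sim m$ as well. If $s$ and $u$ are
normal forms of $\xR$ then $\hat{s} = s \sim u = \hat{u}$. Otherwise we
may assume by symmetry that $s$ is reducible, with selected step
$s \to_\xR t$. Lemma~\ref{lem:innermost}(2) and (F) give
$t \downarrow_\xQ^\sim u$, so there is a term $v$ with
\[
t \to_\xS^* v \leftarrow_\xQ^* u
\]
We have $s \equiv t$, and $t \equiv v$ by (IH). If $u = v$ we are done. If
not, then $u \to_\xQ w \to_\xQ^* v$ for some $w$ below $m$. Now
$u \equiv w$ by the previous case and $w \equiv v$ by (IH). Hence
$s \equiv u$.
\end{itemize}
This proves the claim. Using Lemma~\ref{lem:removed}(1) for the first
inclusion and Lemma~\ref{lem:added} for the last, we obtain
\[
{\leftrightarrow_{\xE_0 \cup \xR_0 \cup \xB}^*}
\,\subseteq\, {\leftrightarrow_\xS^*}
\,\subseteq\, {\equiv}
\,\subseteq\, {\downarrow_\xR^\sim}
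\,\subseteq\, {\leftrightarrow_{\xR \cup \xB}^*}
\,\subseteq\, {\leftrightarrow_{\xE_0 \cup \xR_0 \cup \xB}^*}
\]
So all these relations coincide, which gives both the Church--Rosser
property modulo $\xB$ and the stated equality.
\end{proof}

Runs of length zero yield the strengthening of Huet's criterion obtained
in \cite[Theorem~3.16]{NHM25}.

\begin{cor}
\label{cor:pcp}
Suppose the TRS $\xR$ is left-linear and terminating modulo $\xB$. Then
$\xR$ is Church--Rosser modulo $\xB$ exactly when
$\PCP(\xR) \cup \PCP^\pm(\xR,\xB^\pm) \subseteq {\downarrow_\xR^\sim}$.
\end{cor}

\begin{proof}
The inclusion is necessary because critical pairs lie in
$\leftrightarrow_{\xR \cup \xB}^*$. If it holds, the single pair
$(\varnothing,\xR)$ is a fair and non-failing run with respect to the
$\xB$-compatible reduction order $\to_{\xR/\xB}^+$, and
Theorem~\ref{thm:main} applies.
\end{proof}

The two conditions in (F) differ for a reason.

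\begin{exa}
Let $\xB = \{\m{a} \approx \m{b}\}$ and $\xQ = \xR = \{\m{b} \to \m{c}\}$.
Up to symmetry, the only critical pair between $\xR$ and $\xB^\pm$ is
$\m{a} \approx \m{c}$, and $\m{a} \to_\xS^* \m{c}$. Nevertheless $\m{a}$
and $\m{c}$ are normal forms with $\m{a} \not\sim \m{c}$. Hence
$\downarrow_\xQ^\sim$ cannot be replaced by $\downarrow_\xS$ in (F).
\end{exa}

\section{Bachmair's Inference System}
\label{sec:bachmair}

In \cite[Corollary~5.7]{NHM25}, correctness of the following version of
Bachmair's system is derived by simulating its runs in $\m{A}$. Our proof
applies to it directly.

\begin{defi}
The system $\m{B}$ arises from $\m{A}$ by two changes. The side conditions
of \textsf{simplify} and \textsf{compose} use $\to_\xR$ in place of
$\to_{\xR/\xB}$, and there is a single \textsf{deduce} rule, which adds
the equation $s \approx t$ if
$s \leftarrow_\xR \cdot \to_{\xR \cup \xB^\pm} t$. Runs and non-failing
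runs are defined as before. A run in $\m{B}$ is \emph{fair} if $\xR_n$ is
left-linear and
\[
\PCP(\xR_n) \cup \PCP^\pm(\xR_n,\xB^\pm) \subseteq
{\downarrow_{\xR_n}^\sim} \cup \bigcup_{i=0}^n {\leftrightarrow_{\xE_i}}
\]
\end{defi}

\begin{thm}
The final TRS of a fair and non-failing run for $\xE$ in $\m{B}$ is a
$\xB$-complete presentation of $\xE$.
\end{thm}

\begin{proof}
The new \textsf{deduce} rule adds an equation between convertible terms
and removes nothing, and all other steps are steps of $\m{A}$. So
Lemmata~\ref{lem:added} and~\ref{lem:removed} hold with the same proofs.
The downward induction for Lemma~\ref{lem:removed}(1) now even gives
${\leftrightarrow_{\xE_i}} \subseteq {\downarrow_\xQ^\sim}$, because its
three cases read $s \to_\xQ t$, $s \sim t$ and
$s \to_\xQ u \downarrow_\xQ^\sim t$. Therefore fairness implies (F). The
two lemmata, (F) and the left-linearity of $\xR_n$ are the only properties
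of the run used in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

We have proved the correctness theorem of \cite{NHM25} under its original
hypotheses. Compared with that proof, peak-and-cliff decreasingness
\cite[Lemma~3.6 and Theorem~3.7]{NHM25} is replaced by the transitivity of
$\equiv$. The decomposition of non-prime peaks and cliffs
\cite[Lemmata~3.13--3.15]{NHM25} disappears because one of the two steps
is always innermost. Labeled conversions and their preservation
\cite[Definition~4.9 and Lemma~4.11]{NHM25} disappear as well. What
remains is the classical case analysis on two redex positions, an
inspection of the inference rules, and an induction on the given order $>$
with two cases.

Like the theorem it proves, the argument is limited to finite runs, since
both downward inductions start from the last pair of the run. We have not
formalized it. A natural starting point for doing so is the Isabelle/HOL
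development of \cite{HMSW19}.

\begin{thebibliography}{HMSW19}

\bibitem[Ave95]{A95}
J\"urgen Avenhaus.
\emph{Reduktionssysteme}.
Springer, 1995.

\bibitem[Bac91]{B91}
Leo Bachmair.
\emph{Canonical Equational Proofs}.
Birkh\"auser, 1991.

\bibitem[BG94]{BG94}
Leo Bachmair and Harald Ganzinger.
Rewrite-based equational theorem proving with selection and
simplification.
\emph{Journal of Logic and Computation}, 4(3):217--247, 1994.

\bibitem[BN98]{BN98}
Franz Baader and Tobias Nipkow.
\emph{Term Rewriting and All That}.
Cambridge University Press, 1998.

\bibitem[GM12]{GM12}
Yves Guiraud and Philippe Malbos.
Higher-dimensional normalisation strategies for acyclicity.
\emph{Advances in Mathematics}, 231(3--4):2294--2351, 2012.
arXiv:1011.0558.

\bibitem[HMSW19]{HMSW19}
Nao Hirokawa, Aart Middeldorp, Christian Sternagel, and Sarah Winkler.
Abstract completion, formalized.
\emph{Logical Methods in Computer Science}, 15(3):19:1--19:42, 2019.
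arXiv:1802.08437.

\bibitem[Hue80]{H80}
G\'erard Huet.
Confluent reductions: Abstract properties and applications to term
rewriting systems.
\emph{Journal of the ACM}, 27(4):797--821, 1980.

\bibitem[Hue81]{H81}
G\'erard Huet.
A complete proof of correctness of the Knuth--Bendix completion algorithm.
\emph{Journal of Computer and System Sciences}, 23(1):11--21, 1981.

\bibitem[KB70]{KB70}
Donald~E. Knuth and Peter~B. Bendix.
Simple word problems in universal algebras.
In \emph{Computational Problems in Abstract Algebra}, pages 263--297.
Pergamon Press, 1970.

\bibitem[KMN88]{KMN88}
Deepak Kapur, David~R. Musser, and Paliath Narendran.
Only prime superpositions need be considered in the Knuth--Bendix
completion procedure.
\emph{Journal of Symbolic Computation}, 6(1):19--36, 1988.

\bibitem[Luc26]{L26}
Salvador Lucas.
Confluence of conditional rewriting modulo.
\emph{Logical Methods in Computer Science}, 22(3), article~11, 2026.
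arXiv:2504.01847.

\bibitem[NHM25]{NHM25}
Johannes Niederhauser, Nao Hirokawa, and Aart Middeldorp.
Left-linear completion with AC axioms.
\emph{Logical Methods in Computer Science}, 21(2), article~10, 2025.
arXiv:2405.17109.

\bibitem[ST13]{ST13}
Christian Sternagel and Ren\'e Thiemann.
Formalizing Knuth--Bendix orders and Knuth--Bendix completion.
In \emph{Proc.\ 24th International Conference on Rewriting Techniques and
Applications}, volume~21 of \emph{Leibniz International Proceedings in
Informatics}, 2013.

\end{thebibliography}

\end{document}
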